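\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Sharp Quasi-Isomorphism Theorem\\ for Outer Billiards on Kites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{\hfill$\spadesuit$\medskip}
\def\head#1{\medskip\noindent{\bf #1:}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
Schwartz proved that, at even rational parameters, the plaid model follows an affine image of the arithmetic graph of outer billiards on a kite to within $2$ units. We show that the best constant is $3\sqrt2/4$, extend the theorem to all kites, and compute the exact constant of the canonical affine map for almost every kite. The proof needs no computer.
\end{abstract}

\section{Introduction}

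Our goal is to find the best constant in R.~E.~Schwartz's Quasi-Isomorphism Theorem [{\bf S3}] and to remove its restriction on the parameter. That theorem concerns the kite with vertices $(-1,0)$, $(0,\pm1)$, $(A,0)$, where $A=p/q\in(0,1)$ is an {\it even rational}, meaning that $pq$ is even. It says that the plaid model $\Pi$ is $2$-quasi-isomorphic to the image $\Gamma$ of the arithmetic graph under a canonical affine map.

Both $\Pi$ and $\Gamma$ make sense for every $A\in(0,1)$ once we choose a real {\it offset} $\alpha\notin\Z+A\Z$. Schwartz's case is the {\it standard offset} $\alpha=(1+A)/2$.

\begin{theorem}[Sharp Quasi-Isomorphism]\label{main}
For every $A\in(0,1)$ and every offset, $\Pi$ and $\Gamma$ are $C(A)$-quasi-isomorphic, where
$$C(A)=\frac{3+A}{2\sqrt2\,(1+A)}<\frac{3\sqrt2}{4}=1.0606\ldots$$
\end{theorem}

Let $d(A,\alpha)$ be the infimum of the constants that work for $\Pi$ and $\Gamma$.

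\begin{theorem}[Exact Constant]\label{exact}
If $A$ is neither rational nor quadratic, then $d(A,\alpha)=C(A)$ for every offset. If $A=p/q$ is an even rational with $q-p\ge5$ and $\alpha$ is standard, then $d(A,\alpha)=C(A)-\sqrt2/(p+q)$.
\end{theorem}

The statement in [{\bf S3}] allows any affine map, and the map may depend on the parameter. This freedom does not improve the universal constant.

\begin{theorem}[Optimality]\label{opt}
Let $C<3\sqrt2/4$. Let $A=1/q$ with $q$ even and sufficiently large, and let $\alpha$ be standard. Then no affine image of $\Gamma$ is $C$-quasi-isomorphic to $\Pi$.
\end{theorem}

Thus $3\sqrt2/4$ is the least number that can replace $2$ in Schwartz's theorem. We do not determine the best constant over all affine maps at each individual parameter.

\head{Quasi-Isomorphisms} Two polygonal curves are {\it $C$-quasi-isomorphic} if they have parametrizations, by a common circle or line, whose values are always at Euclidean distance at most $C$. Two families of curves are $C$-quasi-isomorphic if some bijection between them pairs only such curves. This is the notion used in [{\bf S3}], except that we allow infinite curves.

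\head{Example} The parameter illustrated in [{\bf S3}] is $3/8$. There the exact constant of the canonical map is $23/(22\sqrt2)=0.739\ldots$

\head{Earlier Work} The arithmetic graph of a kite is studied in [{\bf S0}], and the plaid model was introduced in [{\bf S1}]. The proof in [{\bf S3}] represents each by a $4$-dimensional polytope exchange and compares the two by computer, using a partition into $218$ polytopes. The theory is developed further in the monograph [{\bf S4}]. Schwartz extends the plaid model to irrational parameters by means of offsets in [{\bf S1}] and [{\bf S2}], so a version of the theorem for such parameters is to be expected. We know of no earlier improvement on the constant $2$, and of no earlier lower bound.

\head{Main Idea} The first return map of outer billiards turns out to be generated by two involutions of a planar lattice. One is a perfect matching, and the other acts on a rectangular tiling as a reflection. Superimposing the matching and its mirror image gives a family of curves, as in the double-dimer model (see [{\bf K}]). We call these curves {\it strands}. The arithmetic graph arises by straightening the strands, and the plaid model records which unit edges they cross.

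\head{Self-Containment} The one result about outer billiards that we import is the Pinwheel Lemma of [{\bf S0}], stated in \S\ref{pin}. We use neither Master Picture Theorem. Along the way we reprove the theorem of [{\bf S1}] that the plaid model consists of disjoint embedded curves.

\head{Paper Overview}
\begin{itemize}
\item \S2 defines the plaid model and turns its rules into parity formulas.
\item \S3 defines the arithmetic graph and constructs the strands.
\item \S4 identifies the strands with the plaid curves.
\item \S5, \S6 and \S7 prove Theorems \ref{main}, \ref{exact} and \ref{opt} respectively.
\end{itemize}

\section{The Plaid Model}

\subsection{Definition of the Model}

Throughout the paper we set
$$B=1+A,\quad a=A/B,\quad P=2a,\quad Q=2-P,\quad w=B/2=1/Q.$$
Then $0<a<1/2<w<1$, and
$$a+aA=A,\qquad wa=A/2,\qquad w(1-a)=1/2,\qquad C(A)=(3/2-a)/\sqrt2.$$
For $b\in\Z$ define
$$g(b)=ab+\alpha/B,\qquad G(b)=\lfloor g(b)\rfloor .$$
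Since $\alpha\notin\Z+A\Z$, the number $g(b)$ is never an integer. We write $\{x\}$ and $\langle x\rangle$ for the representatives of $x$ mod $1$ in $[0,1)$ and in $[-1/2,1/2)$.

The plaid model lives in the $(X,Y)$ plane. A {\it square} is a unit square with integer vertices, and its sides are {\it unit edges}. A {\it column} is a strip $k<X<k+1$ and a {\it row} is a strip $j<Y<j+1$, where $j,k\in\Z$.

A {\it slanting line} has equation $Y+\lambda X=b$ with $\lambda\in\{P,Q\}$ and $b\in\Z$. Its {\it mass} is $\langle g(b)\rangle$. The {\it capacity} of the line $X=k$ is $\langle Pk\rangle$, and that of $Y=j$ is $\langle 2g(j)\rangle$. The intersection of a slanting line with one of these grid lines is {\it light} if the mass lies strictly between $0$ and the capacity. Each unit edge is assigned two intersection points:
\begin{itemize}
\item The edge $\{k\}\times[j,j+1]$ uses the lines with $b=\lceil j+\lambda k\rceil$.
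\item The edge $[k,k+1]\times\{j\}$ uses the lines with $b=j+n$, where $n\in(Pk,Pk+P]$ if $\lambda=P$ and $n\in[Qk,Qk+Q)$ if $\lambda=Q$.
\end{itemize}
To list the values of $n$, write $Q(k+1/2)=i+\eta$ with $i\in\Z$ and $0\le\eta<1$, and put $n'=2k+1-i$. The two values are
\begin{equation}\label{nvals}
i,\ n'\ \ (\eta\le a),\qquad i,\ i+1\ \ (a<\eta\le1-a),\qquad i+1,\ n'-1\ \ (\eta>1-a).
\end{equation}

A unit edge is {\it on} if exactly one of its two points is light. We will see that each square has $0$ or $2$ sides that are on. In the latter case we join their midpoints by a straight {\it plaid segment}, as in [{\bf S3}]. These segments make up $\Pi$.

\head{Remark} At an even rational with standard offset, twice our masses and capacities are the functions of [{\bf S1}, \S2.1]. When two slanting lines meet on a horizontal grid line, their masses add up to its capacity mod $1$, so they are light or dark together. Our half-open intervals therefore reproduce the multiplicity conventions of [{\bf S1}] and [{\bf S3}].

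\subsection{The Parity Formulas}

\begin{lemma}[Parity]\label{parity}
The edge $\{k\}\times[j,j+1]$ is on if and only if
\begin{equation}\label{vert}
\sum_{\lambda\in\{\pm P,\pm Q\}}G(\lceil j+\lambda k\rceil)
\end{equation}
is odd. The edge $[k,k+1]\times\{j\}$ is on if and only if the sum of $G(j+n)+G(j-n)$ over its two values of $n$ is odd.
\end{lemma}

\startproof
Suppose $x,x-c\notin\Z$. Then $\langle x\rangle$ lies strictly between $0$ and $\langle c\rangle$ exactly when
$$\lfloor x\rfloor+\lfloor x-c\rfloor+(c-\langle c\rangle)$$
is odd. Indeed, this parity depends only on $x$ and $c$ mod $1$, and when both lie in $[-1/2,1/2)$ it records whether $x$ and $x-c$ have opposite signs.

We add this expression over the two points of an edge. The terms $c-\langle c\rangle$ cancel mod $2$. For a vertical edge, $x=g(b)$ and $x-c=g(b-2k)$, and subtracting $2k$ turns $\lceil j+Pk\rceil$ and $\lceil j+Qk\rceil$ into $\lceil j-Qk\rceil$ and $\lceil j-Pk\rceil$. For a horizontal edge, $x=g(j+n)$ and $x-c=-g(j-n)$, so $\lfloor x-c\rfloor=-G(j-n)-1$.
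\endproof

\section{The Arithmetic Graph}

\subsection{The First Return Map}\label{pin}

In the $(x,y)$ plane of the kite, consider these strips and vectors:
$$\begin{array}{ll}
\Sigma_1:\ -3<y-x<1, & V_1=(0,4),\\
\Sigma_2:\ -2-A<x-Ay<A, & V_2=(-2,2),\\
\Sigma_3:\ -2-A<x+Ay<A, & V_3=(-2-2A,0),\\
\Sigma_4:\ -1<x+y<3, & V_4=(-2,-2).
\end{array}$$
Let $E_h(z)$ be the point of $z+\Z V_h$ that lies in $\Sigma_h$. Let $\chi$ reduce an odd $y$-coordinate mod $4$ to $\pm1$. These maps are defined at all points $(2t,y)$ with $t\in\alpha+\Z+A\Z$ and $y$ odd, and they preserve this set of points. Put
$$F=\chi E_4E_3E_2E_1,\qquad \Psi=F^2=\chi(E_4E_3E_2E_1)^2.$$
The {\it Pinwheel Lemma} [{\bf S0}, \S7] states that, on $\R_+\times\{-1,1\}$, the map $\Psi$ is the first return map of the square of the outer billiards map.

A {\it state} is a point $(m,n)\in\Z^2$ together with a sign. It represents $(2t,\pm1)$, where
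$$t=Am+n+\alpha.$$
We let $F$ act on states as follows. If $E_3$ adds $\kappa V_3$, then $m$ changes to $m-\kappa$. The image point then determines the new $n$ and the new sign. The {\it arithmetic graph} joins $(m,n)$ to the two lattice points obtained by applying $\Psi$ to its two states. We discard the vertices that are joined only to themselves.

Let $\Gamma$ be the image of this graph under the {\it canonical affine map}
\begin{equation}\label{T}
T(m,n)=(t,\ Bm+\alpha-Pt)=(t,\ (1-P)t+m-n).
\end{equation}

\head{Remark} The form of the $V_h$ shows that $\Psi$ moves a point by $2(A\Delta m+\Delta n,\ e)$ with $\Delta m+\Delta n+e$ even. We will see in \S\ref{edges} that $|\Delta m|,|\Delta n|\le1$. These conditions determine $(\Delta m,\Delta n)$, so for $t>0$ we have the graph of [{\bf S0}] and [{\bf S3}]. At a rational parameter, both our graph and the one in [{\bf S3}] continue periodically to $t<0$. For the standard offset, $T$ has the linear part used in [{\bf S3}], and $T(0,0)$ is the anchor point $((1+A)/2,(1-A)/2)$ of that paper. Hence $\Gamma$ is Schwartz's normalized arithmetic graph.

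\subsection{Sites and Dimers}

A {\it blue site} is a point with
$$Y+PX\in\alpha+B\Z,\qquad Y-QX\in\Z.$$
Its $X$-coordinate is never in $\frac12\Z$. Along a line $Y+PX=\alpha+Bm$, consecutive blue sites differ by $(1/2,-a)$, so each column contains two of them. The segment joining these two is a {\it blue dimer}. The mirror images of blue sites and dimers in the $Y$-axis are {\it red}. Every dimer lies in one column and crosses the midline of that column.

The {\it cells} are the rectangles $Z(i,j)=(wi,wi+w)\times(j,j+1)$. The cell $Z(i,j)$ contains exactly one blue site and one red site, namely
\begin{equation}\label{sites}
\begin{array}{ll}
(w(i+f),\ j+f), & f=\{g(j-i)\},\\
(w(i+1-f^*),\ j+f^*), & f^*=\{g(j+i+1)\}.
\end{array}
\end{equation}
We call $f$ and $f^*$ their {\it heights}, and the segment joining them a {\it connector}. Let $\ell$ be the blue site of $Z(i,j)$, and let $\ell^+$ be the blue site of the cell to the right or the cell above. Equation \ref{sites} gives four possibilities:
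\begin{equation}\label{four}
\begin{array}{c|c|c|c}
\text{Case}&\text{cell of }\ell^+&\text{height of }\ell&\ell^+-\ell\\ \hline
1&Z(i+1,j)&f>a&(1/2,\,-a)\\
2&Z(i+1,j)&f<a&(1+A/2,\,1-a)\\
3&Z(i,j+1)&f<1-a&(A/2,\,1+a)\\
4&Z(i,j+1)&f>1-a&(-1/2,\,a)
\end{array}
\end{equation}
In particular, the ends of a dimer lie in adjacent cells. We call a dimer of either colour {\it level} if these cells are side by side, and {\it stacked} otherwise. A dimer is stacked exactly when its upper end has height less than $a$.

Write $t=k+s$ with $k\in\Z$ and $0<s<1$. The vertex $T(m,n)$ lies on the blue dimer whose ends have $X=k+s/2$ and $X=k+(1+s)/2$. This is a bijection from $\Z^2$ to the blue dimers. From either end $\ell$ of a dimer we recover its vertex as
\begin{equation}\label{vertex}
v=\ell+(\xi,-P\xi),\qquad \xi=\langle \ell_X\rangle .
\end{equation}

\subsection{The Strands}

Each site lies on one dimer and one connector. So the dimers and connectors link up into closed or doubly infinite paths, which we call {\it strands}. A strand is {\it trivial} if it consists of one blue and one red dimer occupying the same two cells, together with their connectors.

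\begin{lemma}[Dimer]\label{dimer}
The components of $\Gamma$ are in bijection with the nontrivial strands. Each component is obtained by joining, in order, the vertices on the blue dimers of its strand.
\end{lemma}

\startproof
Take a state representing $z=(2t,\pm1)$. Then $E_1z=(2t,y)$, where $y$ is one of $2\lfloor t\rfloor\pm1$, and the two signs give the two values. Put
$$u=t+(y+1)/2\in\{t+\lfloor t\rfloor,\ t+\lfloor t\rfloor+1\}.$$
Assign to the state the point $X=u/2$ of the line $Y+PX=\alpha+Bm$. This identifies the states with the blue sites. The reflection $\rho(x,y)=(x,-y)$ acts on states by exchanging the ends of each blue dimer.

Write $u=\alpha+Bm+b$ with $b\in\Z$. The site satisfies $QX=u/B$ and $Y=QX-b$. Hence it lies in $Z(i,j)$, where $i=\lfloor u/B\rfloor$ and $j=i-b$. Also
\begin{equation}\label{E2}
E_2E_1z=(2u-2i-2,\ 2i+1),
\end{equation}
since this point lies in $\Sigma_2$, has odd $y$-coordinate, and has $x+y=2u-1$.

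Let $J=\rho F$, and mark the data of the state $Jz$ with tildes. The map $\rho$ exchanges $\Sigma_1$ with $\Sigma_4$ and $\Sigma_2$ with $\Sigma_3$. It negates $V_1$ and takes $V_4$ to $V_2$. Therefore $E_2E_1Jz=\rho E_3E_2E_1z$. If $E_3$ adds $\kappa V_3$, Equation \ref{E2} gives
$$\tilde\imath=-1-i,\qquad \tilde u=u-2i-1-B\kappa.$$
Since $\tilde m=m-\kappa$, we get $\tilde b=b-2i-1$, and so $\tilde\jmath=j$. Thus $J$ takes the blue site of each cell to the blue site of the mirror image cell.

It follows that $J\rho J$ exchanges the blue sites in the two cells of each red dimer. Since $\Psi=\rho(J\rho J)$, the map $\Psi$ crosses a connector, a red dimer, a connector and a blue dimer, in that order. This proves the lemma.
\endproof

\head{Symmetry} Reflection in the $Y$-axis exchanges the colours and preserves the strands. The half-turn about the origin carries all our sites, dimers, cells and vertices to those for the offset $-\alpha$. We may therefore apply a half-turn in any local argument that is meant to hold for all offsets.

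\section{Strands and Squares}

\begin{lemma}[Square]\label{square}
A trivial strand crosses each unit edge an even number of times. A square meets at most one dimer of each colour, and at most one strand. If that strand is nontrivial, it passes through the square once, entering and leaving by different sides.
\end{lemma}

\startproof
The two dimers of a trivial strand have overlapping $X$-projections. If they are level, both cross the same cell boundary. If they are stacked, their projections have length $1/2$ and lie in an interval of length $w<1$. So they lie in one column. The strand then crosses no vertical unit edge, and it crosses each horizontal one $0$ or $2$ times.

Let $S$ be a square. A dimer or connector that meets $S$ has an end in $S$. By (\ref{four}), successive blue sites of a row are at least $1/2$ apart horizontally. So if $S$ contains two blue sites, they differ by $(1/2,-a)$ and form a dimer. Hence $S$ meets at most one blue dimer, and likewise at most one red one.

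Suppose that $S$ meets dimers of both colours. Both cross the midline of the column. If the midline is a cell boundary, both are level and occupy the same two cells. Otherwise both have an end in the cell of this row through which the midline passes. In either case a connector inside $S$ joins them. Thus the part of the strands inside $S$ is connected. It can be a whole closed strand only if that strand is trivial.

A vertical side of $S$ meets at most one cell, so it is crossed at most once. A horizontal side is crossed twice only if both dimers cross it. Since they share a cell, they then share two, and the strand is trivial.
\endproof

\begin{lemma}[Crossing]\label{crossing}
A unit edge is on if and only if the strands cross it an odd number of times.
\end{lemma}

\startproof
We use the following fact. If $0\le\gamma_1\le\gamma_2\le1$ and $x-\gamma_1,x-\gamma_2\notin\Z$, then the indicator of $\gamma_1<\{x\}<\gamma_2$ equals $\lfloor x-\gamma_1\rfloor-\lfloor x-\gamma_2\rfloor$. Below, $x=g(j-i)$ and $x^*=g(j+i+1)$, so that $f=\{x\}$ and $f^*=\{x^*\}$.

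\head{Vertical Edges} Consider $\{k\}\times[j,j+1]$. If $Qk\in\Z$, the edge lies on a cell boundary and has capacity $0$, so it is neither crossed nor on. Otherwise write $Qk=i+\gamma$ with $0<\gamma<1$. The edge is crossed when it separates the two sites of $Z(i,j)$. The blue site is on its left when $f<\gamma$, and the red site is on its left when $f^*>1-\gamma$. We have
$$x-\gamma=g(j-i+2k)+i-2k,\qquad x^*+\gamma=g(j+i+1-2k)+2k-i.$$
So the sum of the two indicators is congruent mod $2$ to
$$G(j-i)+G(j-i+2k)+G(j+i+1)+G(j+i+1-2k).$$
This is the sum (\ref{vert}).

\head{Horizontal Edges} Consider $[k,k+1]\times\{j\}$, with $i,\eta,n'$ as in (\ref{nvals}). A dimer crossing this edge is stacked and crosses $X=k+1/2$, so its upper end lies in $Z(i,j)$. That end has height less than $a$. It lies in the left half of the column if it is blue, and in the right half if it is red. Hence there is a blue or a red crossing exactly when, respectively,
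$$\max(0,\eta-1+a)<f<\min(a,\eta),\qquad \max(0,a-\eta)<f^*<\min(a,1-\eta).$$
From $\eta=n'-(2k+1)a$ we get
$$x-\eta=g(j+n')-n',\qquad x^*-a+\eta=g(j-n')+n'.$$
Also, subtracting $a$ from $g(b)$ gives $g(b-1)$. So, mod $2$, the two indicators are as follows.
$$\begin{array}{c|c|c}
&\text{blue}&\text{red}\\ \hline
\eta\le a&G(j-i)+G(j+n')+n'&G(j+i)+G(j-n')+n'\\
a<\eta\le1-a&G(j-i)+G(j-i-1)&G(j+i)+G(j+i+1)\\
\eta>1-a&G(j-i-1)+G(j+n'')+n''&G(j+i+1)+G(j-n'')+n''
\end{array}$$
Here $n''=n'-1$. In each line, the total agrees mod $2$ with the sum in the Parity Lemma.
\endproof

The two lemmas give the bijection that we need.

\begin{corollary}\label{bij}
Every square has $0$ or $2$ sides that are on. The plaid curves are in bijection with the nontrivial strands, and corresponding curves cross the same unit edges in the same order.
\end{corollary}

\section{Proof of the Sharp Quasi-Isomorphism Theorem}

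We fix a nontrivial strand and compare the component of $\Gamma$ and the plaid curve that it determines. In local computations we translate the coordinates by an integer vector.

\subsection{The Edges}\label{edges}

\begin{lemma}[Edge]\label{edge}
Let $[v,v']$ be an edge of $\Gamma$. Suppose that the corresponding arc of the strand crosses the unit edges $e_1,\dots,e_r$ in this order. Then $[v,v']$ contains points $q_1,\dots,q_r$, in weakly increasing order, such that $q_h$ is less than $1/\sqrt2$ from the midpoint of $e_h$.
\end{lemma}

\startproof
Usually the segment meets $e_1,\dots,e_r$ in order, and we take $q_h\in e_h$. We will show that the only possible exception is a {\it switch}. (Switches are the analogue of the catches in [{\bf S3}].) In a switch, the strand and the segment pass from a square to a diagonal neighbour on opposite sides of the common corner $O$, and the segment meets both grid lines through $O$ at distance less than $1/2$ from $O$. We then use these two intersection points as $q_h$ and $q_{h+1}$. Each lies on the line through $O$ perpendicular to the corresponding unit edge, so the estimate holds.

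The arc runs from $v$ to a blue site $\ell$, through a red dimer to a blue site $\ell^+$, and on to $v'$. Reversing it if necessary, we are in one of the cases of (\ref{four}). We place $\ell$ in the row $0<Y<1$ and the red dimer in the column $0<X<1$. By the Square Lemma, a piece of the strand that stays in one row or one column moves monotonically through its squares.

\head{Case 1} The sites $\ell$ and $\ell^+$ do not form a dimer, because the strand is nontrivial. They are therefore consecutive sites of one line of slope $-P$, lying in adjacent columns, and $[v,v']$ contains both. Outside $[\ell,\ell^+]$ the segment coincides with the strand. Between $\ell$ and $\ell^+$ both stay in one row. So they cross the same edges.

\head{Case 4} As in Case 1, the segment contains $\ell$ and $\ell^+$, and they lie in adjacent columns. Now they lie in diagonally adjacent squares, and both coordinates of each are within $1/2$ of those of the common corner. Between $\ell$ and $\ell^+$ the strand crosses the horizontal grid line once. It crosses the vertical grid line an odd number of times and at most twice, hence once. So we have the same edges or a switch.

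\head{Case 3} The two cells lie over an interval $(c,c+w)$ containing $1/2$. Hence $-A/2<c<1/2$. It follows that $\ell_X=c+wf<1$ and $\ell^+_X>0$. If both sites lie in the column of the red dimer, then so do the whole arc and the segment, and we are done.

Otherwise, after a half-turn, $\ell=(-\sigma/2,f)$ with $\sigma>0$. The inequality $c>-A/2$ becomes
\begin{equation}\label{tri}
\sigma+Bf<A.
\end{equation}
Equation \ref{vertex} gives
\begin{equation}\label{seg}
v=(-\sigma,\ f+a\sigma),\qquad v'=v+(A,\ 1+a-aA).
\end{equation}
The strand passes from $[-1,0]\times[0,1]$ through $[0,1]^2$ to $[0,1]\times[1,2]$. The segment has slope greater than $1$ and meets $X=0$ at height
$$h=f+a\sigma+\sigma(1+a-aA)/A.$$
The conditions $\sigma,f>0$ and (\ref{tri}) define a triangle with corners $(\sigma,f)=(0,0)$, $(0,a)$, $(A,0)$. At these corners $h$ equals $0$, $a$, $1+a$. So $0<h<1+a$. If $h\le1$ we have the same edges, and if $h>1$ we have a switch at $(0,1)$.

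\head{Case 2} Here $f<a$. The two cells meet along $X=c$, where $0<c<1$, and $\ell_X=c-w+wf>-1$. Since $\ell^+_X-\ell_X>1$, we may assume after a half-turn that $\ell_X<0$.

Suppose first that $\ell=(-\sigma/2,f)$ with $0<\sigma<1$. Then
$$v=(-\sigma,\ f+a\sigma),\qquad v'=v+(1+A,\ 1-A).$$
If $\sigma<A$, then $v'_Y<a+aA+1-A=1$, so the arc and the segment stay in one row. If $\sigma>A$, the segment meets $X=0$ at height $f+(1-a)\sigma\in(0,1)$ and then stays in the column $0<X<1$. Either way it crosses the same edges as the strand.

Suppose instead that $\ell=(-(1+\sigma)/2,f)$ with $0<\sigma<1$. The condition $c>0$ is again (\ref{tri}), and $[v,v']$ is the segment (\ref{seg}) moved down by $a$. It meets $X=0$ at height $h-a\in(-a,1)$, and $v'_Y>0$. The strand crosses $X=0$ once, in the row $0<Y<1$. If $h-a\ge0$ we have the same edges, and otherwise we have a switch at the origin.
\endproof

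In Cases 1 and 4 we have $\Delta m=0$ and $\Delta t=\pm1$. In Cases 2 and 3 we have $\Delta m=1$ and $\Delta t\in\{A-1,A,A+1\}$. This confirms the bound $|\Delta m|,|\Delta n|\le1$ used in \S\ref{pin}.

\subsection{The Vertices}

\begin{lemma}[Vertex]\label{vlem}
The distance from a vertex $v$ of $\Gamma$ to the plaid segment in its square is either less than $1/\sqrt2$ or equal to
\begin{equation}\label{dist}
C(A)-(2\varphi+Q\varepsilon)/\sqrt2 .
\end{equation}
In the second case, after a half-turn if necessary, the blue dimer of $v$ is level, its left end has height $a+\varphi$ with $\varphi>0$, and the boundary between its two cells lies $\varepsilon>0$ to the right of the midline of the column.
\end{lemma}

\startproof
Let $v=(s,y)\in[0,1]^2$. If the blue dimer is stacked, it crosses a horizontal side of the square. Then $v$ is within $\sqrt{1/4+a^2}<1/\sqrt2$ of the midpoint of that side, which lies on the plaid segment. If the plaid segment is horizontal, it is within $1/2$ of $v$.

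In the remaining case the blue dimer is level, and a stacked red dimer shares one of its cells. After a half-turn this is the left cell. That cell contains the midline, so its right boundary is $X=1/2+\varepsilon$ with $\varepsilon>0$. The connector of the right cell must leave through the east side. So the plaid segment joins $(1,1/2)$ to $(1/2,0)$ or to $(1/2,1)$.

The left end of the blue dimer is $(s/2,a+\varphi)$ with $\varphi>0$. Equations \ref{sites} and \ref{vertex} give
\begin{equation}\label{sy}
(1-a)s=\varphi+Q\varepsilon,\qquad y=a+\varphi-as,\qquad s+y=a+2\varphi+Q\varepsilon.
\end{equation}
Hence $a(1-s)<y<a+(1-2a)s$. So $v$ lies inside the triangle with corners $(0,a)$, $(1,0)$, $(1,1-a)$. Each corner is less than $1/\sqrt2$ from the segment joining $(1,1/2)$ to $(1/2,0)$, so the same is true of $v$.

Now consider the segment joining $(1,1/2)$ to $(1/2,1)$. If $s-y\ge1/2$, then $v$ is less than $1/\sqrt2$ from $(1,1/2)$. Otherwise $|s-y|<1/2$, and the distance to the segment is $|3/2-s-y|/\sqrt2$. This is less than $1/\sqrt2$ when $s+y\ge3/2$. It equals (\ref{dist}) when $s+y<3/2$.
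\endproof

\subsection{The End of the Proof}\label{end}

Pair each vertex of $\Gamma$ with the nearest point of the plaid segment in its square. Pair each point $q_h$ of the Edge Lemma with the midpoint of $e_h$. By Corollary \ref{bij}, the marked points occur in the same order on the two curves, and both curves are straight between consecutive marked points. Since $C(A)>1/\sqrt2$, every pair is at distance less than $C(A)$.

Move the marked points other than the vertices of the two curves slightly, so that consecutive ones are distinct and the inequalities persist. Then extend the pairing affinely between consecutive marked points. By convexity of the norm, all paired points are less than $C(A)$ apart. This proves Theorem \ref{main}.

\section{The Exact Constant}

\subsection{The Extremal Triangle}

Suppose that a cell has right boundary $X=1/2+\varepsilon$ and lies in the row $0<Y<1$, after an integer translation. Suppose that its blue and red sites have heights $a+\varphi$ and $1-a+\varphi^*$. Put $s=2\varepsilon+B\varphi$ and $s^*=2\varepsilon-B\varphi^*$, and assume that
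\begin{equation}\label{cond}
0<\varphi,\varphi^*<\min(a,1-2a),\qquad s^*>0,\qquad A+s<1.
\end{equation}

\begin{lemma}[Triangle]\label{triangle}
If such a cell exists, then $d(A,\alpha)$ is at least the quantity (\ref{dist}).
\end{lemma}

\startproof
Label the given cell $00$, and label the nearby cells $ij$ relative to it. Table \ref{four} and its mirror image give the following sites, written as $(2X,Y)$.
$$\begin{array}{c|l|l}
\text{cell}&\text{blue}&\text{red}\\ \hline
00&(s,\ a+\varphi)&(s^*,\ 1-a+\varphi^*)\\
10&(1+s,\ \varphi)&(2+A+s^*,\ \varphi^*)\\
20&(3+A+s,\ 1-a+\varphi)&(3+A+s^*,\ a+\varphi^*)\\
21&(2+A+s,\ 1+\varphi)&(3+s^*,\ 1+2a+\varphi^*)\\
11&(1+A+s,\ 1+a+\varphi)&(2+s^*,\ 1+a+\varphi^*)\\
01&(A+s,\ 1+2a+\varphi)&(1+s^*,\ 1+\varphi^*)
\end{array}$$
The blue dimers are $\{00,10\}$, $\{20,21\}$, $\{11,01\}$. The red dimers are $\{10,20\}$, $\{21,11\}$, $\{01,00\}$. So one strand runs through these six cells. Its plaid curve is the diamond through the four squares around $(1,1)$.

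Its component of $\Gamma$ is a triangle. One vertex is the point $v$ of Equation \ref{sy}, and another is $v+(1+A,1-A)$. The edge between them contains $(1,\,1-a-Q\varepsilon)$.

The diamond lies in $X+Y\ge3/2$, so its distance from $v$ is at least (\ref{dist}). Any other plaid curve avoids the four squares and their sides, so it stays at least $3/2$ from $(1,1)$. It then stays at least $3/2-a-Q\varepsilon$ from $(1,\,1-a-Q\varepsilon)$, which is more than (\ref{dist}). Thus no choice of partner for the triangle does better than (\ref{dist}).
\endproof

\subsection{Proof of Theorem \ref{exact}}

Given $(k,j)\in\Z^2$, write $\nu=Q(k+1/2)=i+\eta$ as before, and let $f,f^*$ be the heights in $Z(i,j)$. We need $\eta=1-Q\varepsilon$, $f=a+\varphi$ and $f^*=1-a+\varphi^*$.

\head{Generic Parameters} Modulo $1$ we have
$$f\equiv(aj-a\nu)+a\eta+\alpha/B,\qquad f^*\equiv(aj+a\nu)-a\eta+a+\alpha/B.$$
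The triples $(\nu,\ aj-a\nu,\ aj+a\nu)$ form a coset of the subgroup of $\R^3/\Z^3$ generated by $(0,a,a)$ and $(Q,-aQ,aQ)$. If $(n_1,n_2,n_3)\in\Z^3$ annihilates this subgroup, then
$$a(n_2+n_3)\in\Z,\qquad 2(1-a)\big(n_1+(n_3-n_2)a\big)\in\Z.$$
When $A$ is neither rational nor quadratic, the same holds for $a$, and these conditions force $n_1=n_2=n_3=0$. By Kronecker's theorem the coset is dense. Hence the triples $(\eta,f,f^*)$ are dense in $(0,1)^3$. So (\ref{cond}) occurs with $\varepsilon$ and $\varphi$ arbitrarily small, and $d(A,\alpha)=C(A)$.

\head{Even Rationals} Put $\omega=p+q$. With the standard offset, $g(b)=pb/\omega+1/2$, so all heights are odd multiples of $1/(2\omega)$. Also $\nu\in\Z/\omega$. In the Vertex Lemma we therefore have $\varphi\ge1/(2\omega)$ and $Q\varepsilon\ge1/\omega$. When $q-p\ge5$ we have $C(A)-\sqrt2/\omega>1/\sqrt2$. So the argument of \S\ref{end} gives $d(A,\alpha)\le C(A)-\sqrt2/\omega$.

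For the reverse inequality, note that $\omega$ is coprime to $2q$. Choose $i$ with
$$(i+1)\omega\equiv1+q \pmod{2q},\qquad 2i+3\equiv0\pmod\omega.$$
The first congruence gives an integer $k$ with $Q(k+1/2)=i+1-1/\omega$. Choose $j$ so that $f=a+1/(2\omega)$. The second congruence gives $f^*-f\equiv a(2i+1)\equiv-2a$ mod $1$. Thus $\varphi=\varphi^*=1/(2\omega)$ and $Q\varepsilon=1/\omega$. Then $s=3/(2q)$ and $s^*=1/(2q)$, so (\ref{cond}) holds. The Triangle Lemma finishes the proof.

\section{Proof of the Optimality Theorem}

Suppose that Theorem \ref{opt} fails. Then there are $C<3\sqrt2/4$ and infinitely many even $q$ for which some affine map $M$ makes $M(\Gamma)$ $C$-quasi-isomorphic to $\Pi$. Let $N$ be the linear part of $M$. We let $q\to\infty$ through these values, and all implied constants are independent of $q$. We have
$$\omega=q+1,\qquad a=1/\omega,\qquad P=2/\omega,\qquad G(b)=\lfloor b/\omega+1/2\rfloor.$$
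Since $-\alpha\equiv\alpha$ mod $B$, both $\Gamma$ and $\Pi$ are invariant under the half-turn about the origin. Also $\Pi$ is invariant under reflection in the $Y$-axis, and hence under reflection in the $X$-axis.

\subsection{Walls and Chambers}

The {\it walls} are the lines $Y+\lambda X\in\omega/2+\omega\Z$ with $\lambda\in\{\pm P,\pm Q\}$. They form four parallel families, each with spacing at least $\omega/\sqrt5$. They cut the plane into {\it chambers}. We call a chamber {\it full} if
$$\sum_\lambda\lfloor(Y+\lambda X)/\omega+1/2\rfloor$$
is odd there, and {\it empty} otherwise. Crossing a wall changes the type.

Outside an $O(1)$-neighbourhood of the walls, (\ref{vert}) shows that the vertical unit edges are on exactly in the full chambers. No horizontal edge is on there. Indeed, a stacked blue dimer requires $G(j-i)\ne G(j-i-1)$, which puts it near a wall of slope $Q$, and similarly for red. So, away from the walls, $\Pi$ consists of all the lines $Y\in1/2+\Z$ in the full chambers and is absent from the empty ones. By Theorem \ref{main}, $\Gamma$ is likewise $O(1)$-dense in the full chambers and absent from the empty ones, away from the walls.

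\begin{lemma}\label{bounded}
$N$ is invertible, and $\|N\|$ and $\|N^{-1}\|$ are $O(1)$.
\end{lemma}

\startproof
The lines $X\in\omega\Z$ and $Y\in\omega\Z$ have capacity $0$. So each plaid curve is a polygon inside one of the $\omega\times\omega$ blocks that they bound.

The segment $Y=\omega/4$, $\omega/8<X<3\omega/8$ lies in a full chamber, up to $O(1)$ at its ends. Hence some plaid polygon has a chord $(\omega/4,0)+O(1)$.

To find a vertical chord we use Schwartz's device of a line with only two light points [{\bf S2}, \S2]. Let $r=\lfloor\omega/8\rfloor$ and $k=r\omega+(\omega+1)/2$. The line $X=k$ has capacity $1/\omega$, so its light points come from the intercepts $b\equiv(\omega+1)/2$ mod $\omega$. Each block that it meets contains two of these points, at heights $\omega/2\pm2r+O(1)$ mod $\omega$. A polygon crosses the line an even number of times, so one polygon passes through both edges. It has a chord $(0,\omega/2)+O(1)$.

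By Theorem \ref{main}, the polygons of $\Gamma$ also have diameter $O(\omega)$, and they include polygons with chords of the same two forms. Both $N$ and $N^{-1}$ must send such a pair of chords, up to $O(1)$, to vectors of length $O(\omega)$. More precisely, the chords of $\Gamma$ have $N$-images of length $O(\omega)$, and each of the two plaid chords is within $O(1)$ of the $N$-image of a vector of length $O(\omega)$. The lemma follows.
\endproof

\begin{lemma}[Rigidity]\label{rigid}
After composing $M$ with a symmetry of $\Pi$, we have $M(z)=z+\delta$, where $\delta_Y+\lambda\delta_X$ is within $O(1)$ of $\omega\Z$ for each $\lambda\in\{\pm P,\pm Q\}$.
\end{lemma}

\startproof
Let $W$ be a wall, and let $z\in W$ be farther than a large constant from all other walls. Near $z$, one side of $W$ is full and the other is empty. By Lemma \ref{bounded}, within $O(1)$ of $Mz$ there are both a point of $\Pi$ and a disk of radius $2$ that misses $\Pi$. Hence $Mz$ is within $O(1)$ of a wall.

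A line that is not parallel to a given family spends a proportion $O(1/\omega)$ of its length within $O(1)$ of that family. So the points $z$ just considered make up all but a proportion $O(1/\omega)$ of $W$. By the same fact, $M(W)$ must be parallel to some wall and within $O(1)$ of it. The same reasoning applies to $M^{-1}$.

Thus for each $\lambda$ there is a $\lambda'$ with
$$(Y+\lambda X)\circ M=\kappa(Y+\lambda'X)+\text{const}.$$
An arithmetic progression that stays within $O(1)$ of a coset of $\omega\Z$ has step in $\omega\Z$. So $\kappa$ and $1/\kappa$ are integers, and $\kappa=\pm1$.

Therefore the transpose of $N$ permutes the eight vectors $\pm(\lambda,1)$. Four of these are the corners of a rectangle, and the other four lie inside its horizontal sides. Hence $N$ is diagonal with entries $\pm1$. Composing with coordinate reflections makes $N$ the identity. Each wall is then moved to within $O(1)$ of a parallel wall, which is the condition on $\delta$.
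\endproof

Subtracting the conditions for $\lambda=Q$ and $\lambda=-P$ shows that $2\delta_X$ is within $O(1)$ of $\omega\Z$. So $P\delta_X$ is within $O(1/\omega)$ of $\Z$. By the half-turn symmetry, $\Gamma-\delta$ is also $C$-quasi-isomorphic to $\Pi$.

\subsection{Hairpins}

Now let $r=\lfloor\sqrt\omega\rfloor$, and put
$$z_0=(r\omega+r/2,\ \omega/2+r),\qquad z_\pm=z_0\pm\delta.$$
At $z_0$ we have $PX=2r+r/\omega$. For $\lambda=Q,-Q,P,-P$, the values of $Y+\lambda X-\omega/2$ at $z_0$ are respectively
$$2r\omega,\qquad 2r-2r\omega,\qquad 3r,\qquad -r,$$
up to $O(1)$. So $z_0$ is within $O(1)$ of a wall of slope $-Q$, the full chamber is on the right of this wall, and the other walls are at least $r/2$ away. The same holds at $z_\pm$. For the position of the walls this follows from the Rigidity Lemma, and the full side is on the right because $\Gamma\pm\delta$ is close to $\Pi$.

Call the disks of radius $r/4$ about $z_0,z_+,z_-$ the {\it windows}. In each window $0<\{PX\}<2r/\omega$, so $\lfloor PX\rfloor$ is constant. By (\ref{vert}), the edge $\{k\}\times[j,j+1]$ in a window is on exactly when
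$$\lceil j+Qk\rceil=j+2k-\lfloor Pk\rfloor\ge b.$$
Here $b$ depends on the window, but always $b\equiv(\omega+1)/2$ mod $\omega$.

In each column, exactly two consecutive squares have the east side on and the west side off. The squares above them have both of these sides on. Since a square has $0$ or $2$ sides on, the two special squares are joined through their common side, and the squares below them are unused. So in a window $\Pi$ is a disjoint union of {\it hairpins} $(k,j)+U$. Here $U$ comes in from the right along $Y=1/2$, passes through $(1,1/2)$, $(1/2,1)$, $(1,3/2)$, and leaves along $Y=3/2$. The base points $(k,j)$ satisfy
\begin{equation}\label{base}
j+2k-\lfloor Pk\rfloor\equiv(\omega+1)/2-2\pmod\omega,
\end{equation}
and we have
\begin{equation}\label{U}
U\subset\{X+Y\ge3/2\}\cap\{X-Y\ge-1/2\}.
\end{equation}

Next we locate the vertices of $\Gamma$ near $z_0$. By (\ref{T}), every point of $T(\Z^2)$ satisfies
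$$X\equiv a(Y+PX)+1/2,\qquad Y\equiv X-PX\pmod 1.$$
Within $O(1)$ of $z_0$ this gives $\{X\}=(3r+O(1))/\omega$ and $\{Y\}=(2r+O(1))/\omega$. The lattice $T(\Z^2)$ has a basis within $O(1/\omega)$ of the standard one. So every square near $z_0$ contains a point of $T(\Z^2)$ at distance $o(1)$ from its southwest corner.

Let $p_0+U$ be a hairpin with $p_0=z_0+O(1)$. Its strand passes directly from the square with corner $p_0$ to the square above. By the Dimer Lemma and the Square Lemma, $\Gamma$ has an edge from $p_0+o(1)$ to $p_0+(0,1)+o(1)$.

\subsection{The Contradiction}

The translate of this edge by $\pm\delta$ is paired with an arc of $\Pi$ that stays within $O(1)$ of $z_\pm$. That arc lies in a single hairpin $p_\pm+U$. Put
$$d_\pm=p_0\pm\delta-p_\pm.$$
These vectors are bounded, and both $d_\pm$ and $d_\pm+(0,1)$ are within $C+o(1)$ of $U$. Since $\sqrt2\,C<3/2$, it follows from (\ref{U}) that for large $q$ each of $d_+$ and $d_-$ satisfies $X+Y>0$ and $X-Y>-1$. Therefore the bounded integer vector
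$$(x,y)=d_++d_-=2p_0-p_+-p_-$$
satisfies
\begin{equation}\label{last}
x+y>0,\qquad x-y>-2.
\end{equation}

Let $k_0,k_+,k_-$ be the first coordinates of $p_0,p_+,p_-$. By (\ref{base}),
$$y+2x\equiv2\lfloor Pk_0\rfloor-\lfloor Pk_+\rfloor-\lfloor Pk_-\rfloor\pmod\omega.$$
The right side is an integer, and it equals $Px+O(r/\omega)=o(1)$. So it is $0$. As $y+2x$ is bounded, we get $y=-2x$. Now (\ref{last}) says that $-2/3<x<0$, which is impossible for an integer. This proves Theorem \ref{opt}.

\section{References}

\noindent[{\bf K}] R. Kenyon, {\it Conformal invariance of loops in the double-dimer model}, Comm. Math. Phys. {\bf 326} (2014).

\medskip\noindent[{\bf S0}] R. E. Schwartz, {\it Outer Billiards on Kites}, Annals of Mathematics Studies {\bf 171}, Princeton University Press (2009); arXiv:0709.1229.

\medskip\noindent[{\bf S1}] R. E. Schwartz, {\it Introducing the plaid model}, arXiv:1506.01202.

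\medskip\noindent[{\bf S2}] R. E. Schwartz, {\it Unbounded orbits for the plaid model}, arXiv:1507.03284.

\medskip\noindent[{\bf S3}] R. E. Schwartz, {\it The plaid model and outer billiards on kites}, arXiv:1511.09091.

\medskip\noindent[{\bf S4}] R. E. Schwartz, {\it The Plaid Model}, Annals of Mathematics Studies {\bf 198}, Princeton University Press (2019).

\end{document}
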